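\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Aut{\operatorname{Aut}}
\def\Ad{\operatorname{Ad}}
\def\Gr{\operatorname{Gr}}
\def\SL{\operatorname{SL}}
\def\II{\mathrm{II}}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\tC{\widetilde{\mathcal C}}
\def\fg{\mathfrak g}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fd{\mathfrak d}

\begin{document}

\title[Standard embeddings of arbitrary Schubert varieties]
{Standard embeddings of arbitrary Schubert varieties in rational homogeneous manifolds of Picard number 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Schubert varieties, smooth or singular, in rational homogeneous manifolds of Picard number 1 whose standard embeddings are characterized by varieties of minimal rational tangents together with a tangency at one point. The answer is a condition on the roots attached to the Schubert divisors. In general the hypothesis at one point cannot be omitted, even for smooth Schubert varieties. In Grassmannians it can, up to duality.
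\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be the rational homogeneous manifold associated to a simple root $\alpha_k$, also written $(G,\alpha_k)$, in its minimal projective embedding. Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. A \emph{Schubert variety} $Z$ is the closure of a cell $Z^\circ=BwP/P$. We take $w\ne1$ of minimal length in its coset. We also take $G$ to be the identity component of $\Aut(X)$, which does not change the Schubert varieties (Section 1 of Hong-Mok \cite{HoM3}). Then either $\alpha_k$ is long (the \emph{long case}, which includes the simply laced types), or $X$ is $(C_\ell,\alpha_k)$ with $1<k<\ell$, $(F_4,\alpha_3)$ or $(F_4,\alpha_4)$ (the \emph{short case}).

A \emph{standard embedding} is a map $g\circ\varphi\colon Z\to X$ with $g\in\Aut(X)$ and $\varphi\in\Aut(Z)$. The factor $\varphi$ is needed because automorphisms of $Z$ need not extend to $X$, as for the quadric $\mathbb Q^6\subset(F_4,\alpha_3)$. Following work of Hong-Mok \cite{HoM1} and Hong-Park \cite{HP} on homogeneous $Z$, Kim and Park stated the following characterization.

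\begin{theorem}[Theorem 1.2 of Kim-Park \cite{KP}]\label{old}
Suppose that $Z$ is smooth and nonlinear. Then a holomorphic embedding of a connected open subset of $Z$ into $X$ that respects varieties of minimal rational tangents is the restriction of a standard embedding.
\end{theorem}

For $z\in Z^\circ$, the \emph{variety of minimal rational tangents} (VMRT) $\mathcal C_z(Z)$ consists of the directions of the lines in $Z$ through $z$. Its affine cone, including $0$, is denoted by $\tC_z(Z)$. Let $U\subset Z^\circ$ be connected and open. A holomorphic map $f\colon U\to X$ \emph{preserves VMRTs} if
$$df(\tC_z(Z))\subset\tC_{f(z)}(X)\qquad(z\in U).$$
An embedding \emph{respects VMRTs} if, moreover, $df(\tC_z(Z))=df(T_zZ)\cap\tC_{f(z)}(X)$ for general $z$. We say that $f$ is \emph{tangent to a standard embedding} at $z$ if it has the same value and differential at $z$ as some $g\circ\varphi$ with $\varphi(z)=z$. Theorem \ref{old} has to be read with a hypothesis of this kind: Examples \ref{ex1} and \ref{ex2} show that it can fail otherwise.

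Later work concerns the rigidity of $Z$ as a subvariety. For smooth $Z$, see Mok-Zhang \cite{MZ}, Hong-Kwon \cite{HK}, Hong-Mok \cite{HoM3} and Ding-Li \cite{DL}. For singular $Z$ in Hermitian symmetric spaces, see Hong \cite{Ho} and Robles-The \cite{RT}. That is a different problem: the Schubert divisor of $\Gr(3,6)$ deforms to a smooth hypersurface, yet it satisfies the conditions below. Lines on singular Schubert varieties were studied by Brion-Kannan \cite{BKa}.

In this paper we replace the smoothness in Theorem \ref{old} by a necessary and sufficient condition. Put $\Delta(w)=\{\beta>0:w\beta<0\}$. The Schubert varieties of codimension one in $Z$ are the closures of $Bws_\beta P/P$ for $\beta$ in a subset $R(Z)\subset\Delta(w)$, whose elements we call \emph{boundary roots}. Let $\varpi$ be the fundamental weight of $\alpha_k$. Put $\gamma_1=\alpha_k$. In the short case only, let $\gamma_2$ be the lowest root in which $\alpha_k$ has coefficient $2$. A root $\beta$ is \emph{adjacent} to $\gamma_i$ if $(\beta,\gamma_i)>0$; in the short case the root $\gamma_2-\gamma_1$ also counts as adjacent to $\gamma_1$. Consider the following conditions.
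\begin{enumerate}
\item[(R1)] $\langle\varpi,\beta^\vee\rangle=1$ for every boundary root $\beta$.
\item[(R2)] For each $i$, if some boundary root is adjacent to $\gamma_i$, then $(\beta',\gamma_i)<0$ for some boundary root $\beta'$.
\end{enumerate}

\begin{theorem}\label{main}
Let $Z$ be any Schubert variety in a rational homogeneous manifold $X$ of Picard number 1.
\begin{enumerate}
\item If {\rm(R1)} and {\rm(R2)} hold, then every holomorphic map $f\colon U\to X$ that preserves VMRTs and is tangent to a standard embedding at one point extends to a standard embedding.
\item Otherwise there is a nonalgebraic germ of biholomorphism of $Z^\circ$, tangent to the identity at a point, that respects VMRTs.
\end{enumerate}
\end{theorem}

For instance, let $Z=\{E:E\cap F\neq0\}$ in the manifold $(D_5,\alpha_3)$ of isotropic $3$-planes in $\CC^{10}$, where $F$ is isotropic of dimension $4$. The boundary roots are $\varepsilon_1-\varepsilon_4$ and $\varepsilon_2+\varepsilon_4$, and $\gamma_1=\varepsilon_3-\varepsilon_4$, so (1) applies. Here the VMRT is $\PP^2\cup(\PP^1\times\mathbb Q^2)$, and the nondegeneracy condition used in \cite{HoM1,HP,KP} fails on the linear component.

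Usually it suffices to know the image of a single VMRT.

\begin{theorem}\label{cone}
Every nonlinear smooth Schubert variety satisfies {\rm(R1)} and {\rm(R2)}. Suppose that $Z$ is nonlinear and smooth, or that $Z$ satisfies {\rm(R1)} and {\rm(R2)} and $X$ is neither $(F_4,\alpha_3)$ nor $(F_4,\alpha_4)$. Let $f\colon U\to X$ preserve VMRTs. If
$$f(z)=gz,\qquad df(\tC_z(Z))=dg(\tC_z(Z))$$
for one $z\in U$ and some $g\in\Aut(X)$, then $f$ extends to a standard embedding. In particular, every biholomorphism between connected open subsets of $Z^\circ$ that preserves VMRTs extends to an automorphism of $Z$.
\end{theorem}

The displayed condition is the one that \cite{KP} draws, at every general point, from its Propositions 3.6 and 4.8. Thus Theorem \ref{cone} is a corrected and strengthened form of Theorem \ref{old}. Its last assertion carries the Cartan-Fubini theorem of Hwang-Mok \cite{HwM} over to singular Schubert varieties. In Grassmannians no hypothesis at a point is needed.

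\begin{theorem}\label{grass}
Let $X$ be a Grassmannian, and let $Z^\circ$ be the space of matrices supported on a Young diagram $\Lambda$. The following are equivalent.
\begin{enumerate}
\item Every holomorphic embedding $U\to X$ that respects VMRTs extends to an isomorphism of $Z$ onto a translate of the Schubert variety of $\Lambda$ or of its transpose.
\item The first two rows of $\Lambda$ have equal length, and so do the first two columns.
\end{enumerate}
\end{theorem}

For general $X$ we do not classify the maps that are nowhere tangent to a standard embedding. We also leave open whether Theorem \ref{cone} holds for singular $Z$ in the two excluded manifolds.

Our method is to linearize the condition on $f$ and to study the poles of its solutions along the Schubert divisors. Section 2 contains the root theory and Section 3 solves the linear problem. Sections 4 and 5 prove the two parts of Theorem \ref{main}. Section 6 contains the remaining proofs and the examples.

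\section{Lines and boundary roots}

\subsection{Lines and the second fundamental form}

We work at the point $o=wP$, while positivity of roots still refers to $B$. There is a grading $\fg=\bigoplus\fg_j$ for which the stabilizer $P_o$ has Lie algebra $\fg_{\le0}$ and $T_oX=\fm:=\fg_{>0}$. Each $\fg_j$ with $j\neq0$ is irreducible under the Levi subgroup $L$ with Lie algebra $\fg_0$. If the root vector $e_\delta$ lies in $\fg_j$, we call $|\delta|=j$ the \emph{level} of $\delta$. Put
$$\Phi_Z=\{\delta>0:|\delta|>0\},\qquad \fn=\bigoplus_{\delta\in\Phi_Z}\CC e_\delta,\qquad\fn_1=\fn\cap\fg_1,$$
and let $x_\delta$ be the coordinates on $\fn$. We identify $N=\exp\fn$ with $Z^\circ$, and $M=\exp\fm$ with an open subset of $X$. Their tangent bundles are trivialized by left translation.

We transport $\varpi$, $\gamma_i$ and $R(Z)$ by the isometry $-w$, which sends $\Delta(w)$ to $\Phi_Z$, and keep their names. This does not affect (R1) and (R2). Now $\gamma_j$ is the highest root of $\fg_j$, so $(\gamma_j,b)\ge0$ for all positive roots $b$ of level $0$. Also $\gamma_1\in\Phi_Z$. We refer to the notation of Section 1 as the \emph{original labelling}.

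For $|\beta|>0$, the orbit $C_\beta$ of $o$ under the subgroup $\SL_2$ of $\beta$ is a rational curve of degree $\langle\varpi,\beta^\vee\rangle$. If this degree is $1$, we call $\beta$ a \emph{line root}. In the long case the line roots are the long roots of level $1$. In the short case they are the roots of level $1$, all of which are short, and the long roots of level $2$. Each $\gamma_i$ is a line root, and $\langle\gamma_2,\gamma_1^\vee\rangle=2$.

The ideal of $X$ is generated by quadrics, and $Z$ is a normal linear section of $X$ (Chapter 3 of Brion-Kumar \cite{BKu}). Hence $\tC:=\tC_o(X)$ is the zero locus of the second fundamental form $\II$ of $X$, and $\tC_Z:=\tC_o(Z)=\tC\cap\fn$. Along any line $l\subset X$ we have $TX|_l=\cO(2)\oplus\cO(1)^p\oplus\cO^q$. If $\alpha\neq0$ is tangent to $l$, then the cone over the VMRT of $X$ is smooth at $\alpha$. Its tangent space there,
$$T_\alpha=\ker\II(\alpha,\cdot),$$
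is the fiber of $\cO(2)\oplus\cO(1)^p$. We write $T_\beta$ for $T_{e_\beta}$.

We use the following descriptions (Landsberg-Manivel \cite{LM}; see also Sections 3 and 4 of \cite{KP}). In the long case, $\tC=L\cdot\CC e_{\gamma_1}\subset\fg_1$. In the short case, $\tC\subset\fg_1\oplus\fg_2$. The grading has depth $2$ for $(C_\ell,\alpha_k)$ and $(F_4,\alpha_4)$, and depth $4$ for $(F_4,\alpha_3)$. For $(C_\ell,\alpha_k)$, with $\dim E=k$ and $Q$ symplectic,
\begin{equation}\label{vC}
\fg_1=E\otimes Q,\quad\fg_2=S^2E,\quad\tC=\{u\otimes q+cu^2\}.
\end{equation}
For $(F_4,\alpha_3)$, with $\dim E=3$ and $\dim Q=2$, the group $\SL(Q)$ acts trivially on $\fg_4$, and
\begin{equation}\label{vF}
\fg_1=E^*\otimes Q,\quad\fg_2=E\otimes S^2Q,\quad\tC=\{u^*\otimes q+u\otimes q^2:\langle u^*,u\rangle=0\}.
\end{equation}

By a $\beta$-\emph{string} we always mean the string through a root other than $\pm\beta$.

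\begin{lemma}\label{string}
Let $\beta$ be a line root and let $|\delta|>0$. Then $e_\delta\in T_\beta$ if and only if $\delta=\beta$ or the $\beta$-string through $\delta$ contains a root of level $\le0$. In particular:
\begin{enumerate}
\item if $|s_\beta\delta|\le0$, then $e_\delta\in T_\beta$;
\item if $(\delta,\beta)<0$, then neither $e_\delta$ nor $e_{\delta+\beta}$ lies in $T_\beta$;
\item if $(\delta,\beta)=0$ and $e_\delta\in T_\beta$, then $\delta,\beta$ are short and $\delta+\beta$ is a long root.
\end{enumerate}
\end{lemma}

\begin{proof}
As an $\SL_2$-homogeneous bundle, $TX|_{C_\beta}$ is the sum of $TC_\beta$ and one bundle for each string. The latter is a quotient of the trivial bundle whose fiber is the irreducible module spanned by the string. If the string lies in $\fm$, this quotient is trivial. Otherwise it has no trivial quotient, by irreducibility, and so it is ample. For (2) and (3), note that strings have at most three elements, since line roots are long in type $G_2$.
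\end{proof}

\subsection{Boundary roots}

For a boundary root $\beta$, let $D_\beta$ be the closure of $B\cdot s_\beta o$. By normality $Z$ is smooth along this orbit. The curve $C_\beta\subset Z$ leaves $Z^\circ$ only at $s_\beta o$. There it is transversal to $D_\beta$, since its tangent weight $-\beta$ is negative. Thus the order of a pole along $D_\beta$ can be read off on a general $B$-translate of $C_\beta$.

Parts (2) and (3) of the next lemma are versions of Dyer's description of Bruhat covers by extremal rays \cite{Dy}.

\begin{lemma}\label{cover}
\begin{enumerate}
\item A root $\beta\in\Phi_Z$ is a boundary root if and only if every $\beta$-string meeting $\Phi_Z$ consists entirely of positive roots or entirely of roots of positive level.
\item For a boundary root $\beta$, some cocharacter of $T$ vanishes on $\beta$ and is positive on $\Phi_Z\setminus\{\beta\}$. In particular $x_\beta$ defines a homomorphism $N\to\CC$.
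\item Every root in $\Phi_Z$ is a nonnegative combination of boundary roots and positive roots of level $0$.
\item For a boundary root $\beta$, the reflection $s_\beta$ sends positive roots of level $0$ to positive roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dimension of $B\cdot s_\beta o$ is the number of $\delta'>0$ with $|s_\beta\delta'|>0$. Consider a string of $n$ roots, of which the top $a$ have positive level and the top $b$ are positive. It contributes $\min(a,b)$ to $\dim Z$ and $\max(0,a+b-n)$ to $\dim B\cdot s_\beta o$. The second number is at most the first, with equality exactly when $\min(a,b)=0$ or $\max(a,b)=n$. The roots $\pm\beta$ account for a drop by one.

(2) By Gordan's theorem, it suffices to show that no nontrivial nonnegative combination of $\Phi_Z\setminus\{\beta\}$ is a multiple of $\beta$. By the count in (1), each root in such a combination could be replaced by a root $\delta'>0$ of the same string with $|s_\beta\delta'|>0$. The result is a multiple $c\beta$. Positivity gives $c>0$, whereas $|s_\beta(c\beta)|>0$ gives $c<0$.

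(3) The positive roots of level $\ge0$ span a pointed cone. If $\beta\in\Phi_Z$ is not a boundary root, (1) gives $\delta\in\Phi_Z\setminus\{\beta\}$ and $j>0$ such that $\delta-j\beta$ is a negative root of level $\le0$. Then $j\beta=\delta+(j\beta-\delta)$ is not extremal in this cone.

(4) If $b>0$, $|b|=0$ and $s_\beta b<0$, then $-s_\beta b\in\Phi_Z$. Its string contains $-b$, contrary to (1).
\end{proof}

The cell $Z^\circ$ is the complement in $Z$ of a hyperplane $\{p=0\}$. Let $\fd$ be the linear span of $\tC_Z$.

\begin{lemma}\label{poly}
Assume {\rm(R1)}. A regular function on $Z^\circ$ that is constant on all lines is constant. The regular functions of degree $\le1$ on all lines form the space $p^{-1}H^0(Z,\cO(1))$. Moreover $\fd$ generates $\fn$, and so $\fn_1\subset\fd$.
\end{lemma}

\begin{proof}
The translates of $C_\beta$ are lines. So $p$ vanishes simply along $D_\beta$, and a function of degree $\le d$ on lines has a pole of order $\le d$ there. Normality gives the first two assertions. If $\fd$ generated a proper subalgebra, a nonzero homomorphism $N\to\CC$ would be constant on lines.
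\end{proof}

\begin{lemma}\label{symp}
Let $X=(C_\ell,\alpha_k)$ with $1<k<\ell$, and assume {\rm(R2)}. In the original labelling, $\Delta(w)$ is stable under the exchange of $\varepsilon_{k-1}$ and $\varepsilon_k$.
\end{lemma}

\begin{proof}
Order the vectors $\pm\varepsilon_i$ by $x\prec x'$ if $w(x-x')<0$. Then $\varepsilon_k\prec\dots\prec\varepsilon_1$, and it suffices to show that the successor $x$ of $\varepsilon_k$ is $\varepsilon_{k-1}$. If it is not, then $\beta=\varepsilon_k-x$ is positive and $-w\beta$ is simple, so $\beta$ is a boundary root. It is adjacent to $\gamma_2=2\varepsilon_k$, while $(\delta,\gamma_2)\ge0$ for all $\delta\in\Delta(w)$. This contradicts (R2).
\end{proof}

\section{Vector fields along Schubert varieties}

For a line $l$, let $\pi_l$ be the projection of $TX|_l$ onto its trivial quotient $\cO^q$.

\begin{definition}
A regular section $s$ of $TX|_{Z^\circ}$ is \emph{admissible} if $\pi_l(s)$ is constant on $l\cap Z^\circ$ for every line $l\subset Z$.
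\end{definition}

The admissible sections form a rational $B$-module containing $H^0(Z,TX|_Z)$. Write $s$ locally as $s(z)=\xi(z)_z$, the value at $z$ of a vector field $\xi(z)\in\fg$ depending holomorphically on $z$. Since $\pi_l$ sends each element of $\fg$ to a constant, the derivative of $\pi_l(s)$ in the direction $\alpha\in T_zl$ is $\pi_l((\partial_\alpha\xi)_z)$. So admissibility means that
\begin{equation}\label{adm}
(\partial_\alpha\xi)_z\in T_\alpha\qquad(0\neq\alpha\in\tC_z(Z)).
\end{equation}
Let $\omega=z^{-1}dz$ be the Maurer-Cartan form of $N$, and regard $s$ as a function $N\to\fm$. Taking $\xi=\Ad(z)s$, we obtain the equivalent condition
\begin{equation}\label{adm2}
(ds+[\omega,s])(\alpha)\in T_\alpha\qquad(0\ne\alpha\in\tC_Z).
\end{equation}

\begin{proposition}\label{poles}
If {\rm(R1)} and {\rm(R2)} hold, every admissible section extends to $Z$.
\end{proposition}

\begin{proof}
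By normality it suffices to exclude a pole of order $m\ge1$ along some $D=D_\beta$. Suppose that there is one. Let $n_\beta\in\SL_2$ represent $s_\beta$, put $y=n_\beta o$, and let $\tau$ be a local equation of $D$ at $y$.

The leading coefficients of the admissible sections with a pole of order $\le m$ along $D$ form a nonzero rational $B$-module of sections of $TX\otimes\cO(mD)$ over $B\cdot y$. Choose $s$ whose leading coefficient is a $B$-eigenvector. Then $\bar s=\tau^ms$ is regular near $y$ and spans a $B$-invariant line field along $B\cdot y$. By Lemma \ref{cover}(4), the line $n_\beta^{-1}\CC\bar s(y)\subset\fm$ is stable under $B\cap L$. So we may assume that $\bar s(y)=n_\beta e_\gamma$, where $\gamma$ is the highest root of some $\fg_j$.

\smallskip
\noindent\emph{Step 1: $\gamma$ is one of the $\gamma_i$, and $\beta$ is adjacent to it.}
If a line $l\subset Z$ through $y$ meets $Z^\circ$, then $\pi_l(\bar s)$ is $\tau^m$ times a constant, so it vanishes at $y$. Taking $l=C_\beta$ gives $e_\gamma\in T_\beta$. As $T_\beta$ lies in the span of $\tC$, the root $\gamma$ is one of the $\gamma_i$. By Lemma \ref{string}, either $(\beta,\gamma)>0$, or we are in the short case, $\gamma=\gamma_1$, $\beta$ is short, $(\beta,\gamma)=0$, and $\beta+\gamma$ is a long root of level $2$.

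Suppose in the latter case that $\beta+\gamma\ne\gamma_2$. Then $(\beta+\gamma,b)<0$ for some positive root $b$ of level $0$. As $\beta$ is short and $(\gamma,b)\ge0$, we get $\langle\beta,b^\vee\rangle=-1$ and $(\gamma,b)=0$. The long root $\beta+\gamma$ pairs to $-1$ with $b^\vee$, so $b$ is long. Thus $\beta,b$ are the simple roots of a subgroup of type $C_2$. Its orbit through $o$ is a linear $\PP^3$, which is stable under $n_\beta$ and lies in $Z$ because $\beta,b>0$.

A general line through $y$ in this $\PP^3$ meets $Z^\circ$. Hence $\II(\bar s(y),T_y\PP^3)=0$, and so $e_\gamma\in T_{2\beta+b}$. But $2\beta+b$ is a long line root orthogonal to $\gamma$, contrary to Lemma \ref{string}(3).

\smallskip
\noindent\emph{Step 2: a second family of lines.}
By (R2) there is a boundary root $\beta'\ne\beta$ with $(\beta',\gamma)<0$. We claim that $\beta'-\beta$ is not a root of positive level. Otherwise $\beta'$ is long of level $2$ and $\beta$ is short of level $1$. The $\beta$-string through $\beta'$ then reaches level $0$, so it consists of positive roots. Hence $\beta'=\beta+(\beta'-\beta)$ contradicts Lemma \ref{cover}(2) for $\beta'$.

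It follows that $\CC e_{\beta'}\subset T_oX$ extends to an $\SL_2$-invariant line field along $C_\beta$. Let $\alpha(z)$ be a local generator with $\alpha(y)=n_\beta e_{\beta'}$. For $z\ne y$ it lies in $\tC_z(Z)$. At $y$ it is tangent to $Z$ and has weight $s_\beta\beta'\neq-\beta$. So it is tangent to $D$, and $s_\beta\beta'>0$.

Writing $\bar s(z)=\xi(z)_z$ and applying \eqref{adm} to $s$, we get
$$(\partial_\alpha\xi)_z-m\,\frac{\partial_\alpha\tau}{\tau}\,\bar s(z)\in T_{\alpha(z)}$$
on $C_\beta\setminus\{y\}$ near $y$. The function $\partial_\alpha\tau/\tau$ on $C_\beta$ is regular at $y$, since $\tau$ has a simple zero there and $\partial_\alpha\tau(y)=0$. Therefore
\begin{equation}\label{lim}
(\partial_\alpha\xi)_y\in\CC\bar s(y)+T_{\alpha(y)}.
\end{equation}
Modulo $T_{\alpha(y)}$, the left side is the derivative of $\pi_l(\bar s)$ along the line $l$ given by $t\mapsto n_\beta\exp(te_{\beta'})o$. This is the orbit of $y$ under a root subgroup of $B$. By the invariance of the line field, $\bar s$ is given along it by the vector fields $c(t)\Ad(n_\beta\exp te_{\beta'})e_\gamma$, with $c(0)=1$. Thus \eqref{lim} says that $[e_{\beta'},e_\gamma]\in\CC e_\gamma+T_{\beta'}$. Comparing weights gives $e_{\gamma+\beta'}\in T_{\beta'}$, contrary to Lemma \ref{string}(2).
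\end{proof}

The next proof is an induction along a reduced word, of the kind used by Kannan \cite{Ka} for the tangent bundle of $G/B$.

\begin{proposition}\label{sections}
If {\rm(R1)} and {\rm(R2)} hold, every element of $H^0(Z,TX|_Z)$ is the sum of an element of $\fg$ and a vector field on $Z$.
\end{proposition}

\begin{proof}
Every weight of a section of the normal bundle of $Z^\circ$ has the form
\begin{equation}\label{normal}
\delta-(\text{a sum of roots in }\Phi_Z),\qquad|\delta|>0,\ \delta\notin\Phi_Z.
\end{equation}
This is a nonempty sum of negative roots. Hence a section whose weight is a nonnegative combination of simple roots is tangent to $Z$.

Choose a reduced word $w=s_{a_n}\cdots s_{a_1}$, and put $w_i=s_{a_i}\cdots s_{a_1}$. Then $a_1=\alpha_k$, and each $\{a_1,\dots,a_i\}$ is a connected subdiagram. Let $Z_i$ be the Schubert variety of $w_i$, and put $A_i=H^0(Z_i,TX|_{Z_i})$. Let $K_i$ and $J_i$ be the kernel and cokernel of $\fg\to A_i$. For a simple root $a$ with minimal parabolic subgroup $P_a$, write $H^j_a=H^j(P_a/B,\cdot)$.

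The map $P_{a_i}\times_BZ_{i-1}\to Z_i$ is birational, so $A_i=H^0_{a_i}(A_{i-1})$. Since $H^0_a(\fg)=\fg$ and $H^1_a(\fg)=0$, we obtain exact sequences
$$0\to H^1_{a_i}(K_{i-1})\to J_i\to H^0_{a_i}(J_{i-1}).$$
Recall that $H^0_a(\CC_\mu)$ is nonzero only if $\langle\mu,a^\vee\rangle\le0$, with weights $\mu,\mu+a,\dots,s_a\mu$. Likewise $H^1_a(\CC_\delta)$ is nonzero only if $\langle\delta,a^\vee\rangle\ge2$, with weights $\delta-a,\dots,s_a\delta+a$. So every weight of $J_n$ occurs in a module
\begin{equation}\label{piece}
H^0_{a_n}\cdots H^0_{a_{i+1}}(\CC_\mu),
\end{equation}
where $\mu$ is a weight of $H^1_{a_i}(\CC_\delta)$ and $e_\delta\in K_{i-1}$. It suffices to show that sections with these weights are tangent to $Z$. If $\delta>0$, then $\mu$ is zero or a positive root, and we are done.

Suppose that $\delta=-\kappa<0$. Then $\kappa$ is long and $a_i$ is short. As $K_{i-1}$ is a $B$-module, it contains $e_{-b}$ and $[e_b,e_{-b}]$ for every simple root $b$ in the support of $\kappa$. Now $Z_{i-1}$ contains $eP$ and $T$-stable curves of weights $a_1,\dots,a_{i-1}$. So $b\ne\alpha_k$, and $b$ is orthogonal to $a_1,\dots,a_{i-1}$. The support of $\kappa$ and $\{a_1,\dots,a_i\}$ are therefore disjoint connected pieces of a chain, which touch at $a_i$. The first contains a long root, so the second consists of short roots and is of type $A$. In particular $\alpha_k$ is short. This finishes the long case.

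In the short case $\mu=-\kappa-a_i$. We now use the original labelling. Put
$$\beta=w_{i-1}^{-1}a_i\in\Delta(w),\qquad\nu=-w_i^{-1}\mu=\kappa+\beta.$$
Then $\nu$ is a root of level $1$ involving a long simple root. If \eqref{piece} is nonzero, we claim that
\begin{equation}\label{nu}
(\nu,\epsilon)\ge0\qquad\text{for all }\epsilon\in\Delta(w).
\end{equation}
Indeed, \eqref{piece} is the space of sections of a line bundle on the Schubert variety of $u=ww_i^{-1}$ in $G/B$. Some section is nonzero at $uB$, so the bundle has degree $\ge0$ on the $T$-stable curves through $uB$. That is, $(\mu,\epsilon)\le0$ for $\epsilon\in\Delta(u)$. This proves \eqref{nu} on $w_i^{-1}\Delta(u)$. The rest of $\Delta(w)$ is $\{\beta\}\cup\Delta(w_{i-1})$. We have $(\nu,\beta)=0$. For $\epsilon\in\Delta(w_{i-1})$ we have $(\nu,\epsilon)=(\beta,\epsilon)\ge0$, as $\beta,\epsilon$ have level $1$ in a subdiagram of type $A$.

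Note that $\Delta(w)$ is a lower set within each level. Also, if it contains a sum of two positive roots, it contains one of them. We write roots of $F_4$ by their coefficients.

\smallskip
\noindent(\emph{Case I: $(C_\ell,\alpha_k)$}). Here $\beta=\varepsilon_r-\varepsilon_j$ and $\nu=\varepsilon_r+\varepsilon_j$ with $r\le k<j$. By Lemma \ref{symp}, $\Delta(w)$ contains $\varepsilon_k-\varepsilon_j$ and $\varepsilon_{k-1}-\varepsilon_j$. One of them violates \eqref{nu}.

\smallskip
\noindent(\emph{Case II: $(F_4,\alpha_4)$}). Since $\nu\ge0111$, the root $1232-\nu$ of level $1$ is $\le1121$. It has negative product with $\nu$, so $1121\notin\Delta(w)$. All roots of positive level have nonnegative product with $\gamma_2=0122$. Those orthogonal to it are $1111$, $1121$, $1221$, $1231$ and $2342=1121+1221$, and only the first can lie in $\Delta(w)$. So (R2) for $\gamma_2$ forces $R(Z)=\{1111\}$. This violates (R2) for $\gamma_1$.

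\smallskip
\noindent(\emph{Case III: $(F_4,\alpha_3)$}). Here $i=1$, and $\nu$ is $0110$ or $1110$. By \eqref{nu}, $0011\notin\Delta(w)$. The line roots involving $\alpha_4$ are $0011$, $0111$, $1111$ and their pairwise sums, so none lies in $\Delta(w)$. By (R1) and Lemma \ref{cover}(3), $\Delta(w)$ lies in the subsystem $B_3$ spanned by $\alpha_1,\alpha_2,\alpha_3$. The roots of positive level in $B_3$ have positive product with $\gamma_2=0120$, except for $1110$, which is orthogonal to it. Hence $R(Z)=\{1110\}$, and $Z$ is the quadric $(B_3,\alpha_3)$. The weights of \eqref{piece} now lie in the root lattice of $B_3$, whereas the weights \eqref{normal} do not. So the sections in question are tangent to $Z$.
\end{proof}

\section{Schubert varieties satisfying the root conditions}

Assume (R1) and (R2) throughout this section. Let $\rho_t\in T$ act on $\fg_j$ by $t^j$. For a germ $f\colon(N,o)\to(M,o)$ put
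$$f_t=\rho_t^{-1}\circ f\circ\rho_t,\qquad\theta=f^{-1}df=\textstyle\sum\theta_j,$$
where $\theta_j$ is a $\fg_j$-valued $1$-form. Then $f$ preserves VMRTs if and only if $\theta(\tC_Z)\subset\tC$ at each point. The limit below is an analogue of the differential of Pansu \cite{Pa}. Note that $\Aut(Z)$ preserves lines, since $\cO(1)$ generates the Picard group of $Z$.

\begin{lemma}\label{limit}
If $f$ preserves VMRTs and $df_o(\fn_1)\subset\fg_1$, then $f_t$ extends holomorphically to $t=0$. The limit $f_0\colon N\to M$ is polynomial, commutes with $\rho_t$ and preserves VMRTs.
\end{lemma}

\begin{proof}
Give $x_\delta$ and $dx_\delta$ the degree $|\delta|$. We show by induction that $\theta_j$ has no terms of degree $<j$. This is clear for $j=1$, and for $j=2$ it is the hypothesis on $df_o$. For $j\ge3$, the form $\theta_j$ vanishes on the left invariant distribution $\fd$, and so do its homogeneous parts. Those of degree $<j$ are closed, because $d\theta_j=-\frac12\sum_{a+b=j}[\theta_a,\theta_b]$. They are thus differentials of polynomials that are constant on lines, and they vanish by Lemma \ref{poly}.

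So $f_t^{-1}df_t=\sum t^{-j}\rho_t^*\theta_j$ is holomorphic at $t=0$, and by integration so is $f_t$. The limit commutes with $\rho_t$, hence is polynomial. It preserves VMRTs by continuity.
\end{proof}

\begin{proposition}\label{higher}
In the setting of Lemma \ref{limit}, if $f_0$ is the inclusion, then $f$ extends to a standard embedding.
\end{proposition}

\begin{proof}
Unless $f$ is the inclusion, we have $f_t(z)=z\exp(t^ds(z)+O(t^{d+1}))$ with $d\ge1$ and $s\ne0$. The section $s$ has weight $-d$ under $\rho_t$, so it is polynomial. Since
$$f_t^{-1}df_t=\omega+t^d(ds+[\omega,s])+O(t^{d+1}),$$
it satisfies \eqref{adm2}. By Propositions \ref{poles} and \ref{sections}, $s=\xi+v$, where $\xi\in\fg_{-d}$ and $v$ is a vector field on $Z$ of the same weight. Both vanish at $o$. Replacing $f$ by $\exp(-\xi)\circ f\circ\exp(-v)$ increases $d$. As $H^0(Z,TX|_Z)$ has only finitely many weights, we reach the inclusion after finitely many steps.
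\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
After composing with automorphisms, we may assume that $f$ is tangent to the inclusion at $o$. The same then holds for $f_0$. Put $\eta=f_0^{-1}df_0-\omega$. Then $\eta$ vanishes at $o$, and $\eta_1=0$ by homogeneity. Moreover $\eta_j$ vanishes on $\fd$ for $j\ge3$. In exponential coordinates
$$f_0=(z_1,\ z_2+h(z_1),\ \dots),\qquad\eta_2=dh,$$
where $h\colon\fn_1\to\fg_2$ is quadratic. If $h=0$, then $f_0(z)z^{-1}$ is constant on lines. So $f_0$ is the inclusion by Lemma \ref{poly}, and Proposition \ref{higher} applies. In the long case $\eta_2$ vanishes on $\fd$, so indeed $h=0$.

Consider the short case. For $0\ne\alpha\in\tC_Z$ we have $\alpha+dh_z(\alpha)\in\tC$. As $dh_z$ is linear in $z_1$, it follows that $\eta(\alpha)=dh_z(\alpha)\in T_\alpha$.

We claim that $[\eta,\eta]=0$. This is clear if the depth is $2$. For $(F_4,\alpha_3)$ we have $[\eta,\eta]=[dh,dh]$. Let $q_1\in Q$ be the highest weight vector. Then $\fn_1$ is spanned by vectors $u^*\otimes q_1$ and subspaces $u^*\otimes Q$. By \eqref{vF}, $dh_z(u^*\otimes q)\in E\otimes q^2$. On a subspace $u^*\otimes Q$, linearity in $q$ forces $dh_z=0$. So $dh$ takes values in $E\otimes q_1^2$. This space is abelian, because $\SL(Q)$ acts trivially on $\fg_4$. The claim follows.

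The Maurer-Cartan equation now reads $d\eta+[\omega,\eta]=0$, so $\Ad(z)\eta$ is closed. Hence $\eta=ds+[\omega,s]$ for a unique polynomial $s$ with $s(o)=0$. This section is admissible and $\rho_t$-invariant, and vanishes to second order at $o$. Its first two components are $0$ and $h$.

By Propositions \ref{poles} and \ref{sections}, $s=\xi+v$ with $\xi\in\fg_0$ and $v$ tangent to $Z$. Comparing linear parts at $o$ shows that $\xi$ normalizes $\fn$. So $s$ is itself a vector field on $Z$. The automorphism $\varphi=\exp s$ commutes with $\rho_t$, is tangent to the identity at $o$, and has the form $(z_1,z_2+h(z_1),\dots)$. Replacing $f$ by $f\circ\varphi^{-1}$ reduces us to the case $h=0$.
\end{proof}

\section{Schubert varieties with nonstandard embeddings}

\begin{lemma}\label{vertex}
Suppose that {\rm(R1)} holds and {\rm(R2)} fails. Then there are a boundary root $\beta$ and a root $\gamma=\gamma_i\in\Phi_Z$ such that
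\begin{enumerate}
\item $(\gamma,\delta)\ge0$ for all $\delta\in\Phi_Z$;
\item $\alpha+\CC e_\gamma\subset\tC_Z$ whenever $\alpha\in\tC_Z$ and $x_\beta(\alpha)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the short case,
\begin{equation}\label{adj}
\text{if $|\delta|=1$ and $(\delta,\gamma_2)>0$, then $\delta$ is adjacent to $\gamma_1$.}
\end{equation}
Indeed $\gamma_2-\delta$ is a short root, so $\langle\delta,\gamma_1^\vee\rangle=2-\langle\gamma_2-\delta,\gamma_1^\vee\rangle$ is positive unless $\gamma_2-\delta=\gamma_1$.

Choose $\gamma$ for which (R2) fails, and a boundary root $\beta$ adjacent to it. If $\gamma\notin\Phi_Z$, then $\gamma=\gamma_2$, and $\Phi_Z$ has no root of level $2$. In that case every boundary root $\beta'$ has level $1$, and $(\gamma_1,\beta')\ge0$ because $\gamma_1+\beta'$ is not a root. By \eqref{adj} we may replace $\gamma$ by $\gamma_1$. So we may assume $\gamma\in\Phi_Z$, and Lemma \ref{cover}(3) gives (1).

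Put $Y=\tC_Z\cap\{x_\beta=1\}$, and let $\Gamma$ be the cone spanned by the positive roots of level $0$. We claim that
\begin{equation}\label{weights}
x_\delta|_Y\ne0\quad\Longrightarrow\quad\delta\in\frac{|\delta|}{|\beta|}\,\beta+\Gamma.
\end{equation}
The torus acts on $Y$ by $\beta(t)^{-1}\Ad(t)$, and the cocharacter of Lemma \ref{cover}(2) contracts $Y$ to $e_\beta$. So $\CC[Y]$ is generated by weight vectors lifting a basis of the cotangent space at $e_\beta$. Hence $\delta-\beta$ is a sum of weights $\epsilon-\beta$ with $\epsilon\in\Phi_Z\setminus\{\beta\}$ and $e_\epsilon\in T_\beta$. It suffices to show that each such $\epsilon$ lies in $\mathbb R\beta+\Gamma$.

The $\beta$-string through $\epsilon$ reaches a level $\le0$, so by Lemma \ref{cover}(1) it consists of positive roots. If $|\epsilon|=|\beta|$, then $\epsilon-\beta\in\Gamma$. If $|\epsilon|=2$ and $|\beta|=1$, then $\epsilon-2\beta\in\Gamma$. If $|\epsilon|=1$ and $|\beta|=2$, then $-s_\epsilon\beta=\epsilon+(\epsilon-\beta)$ is a positive root of level $0$. This proves \eqref{weights}.

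For (2) it remains to show that $e_\delta\in T_\gamma$ for every $\delta$ as in \eqref{weights}, since then $\II(e_\gamma,Y)=0$. If $(\beta,\gamma)>0$, then
$$\langle\varpi,(s_\gamma\beta)^\vee\rangle=\langle\varpi-\gamma,\beta^\vee\rangle\le0.$$
So $s_\gamma$ sends $\beta$, as well as $\Gamma$, to levels $\le0$, and Lemma \ref{string}(1) applies. Otherwise $\gamma=\gamma_1$ and $\beta=\gamma_2-\gamma_1$. Then \eqref{weights} gives $\langle\delta,\gamma_2^\vee\rangle\ge|\delta|$. By \eqref{adj}, either $\delta=\gamma_2$, or $\delta$ has level $1$ and is adjacent to $\gamma_1$. In each case $\delta=\gamma_1$ or the $\gamma_1$-string through $\delta$ reaches level $0$, and Lemma \ref{string} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $\psi(t)=e^t-1-t$. We construct a nonalgebraic map $f\colon N\to N$, tangent to the identity at $o$, with $\theta(\tC_Z)\subset\tC_Z$. An invertible linear map sending $\tC_Z$ into itself sends it onto itself. So $f$ respects VMRTs near $o$.

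Suppose that a boundary root $\beta$ is not a line root. Then $x_\beta$ vanishes on $\tC_Z$, since otherwise Lemma \ref{cover}(2) would give $e_\beta\in\tC_Z$. The map $f(z)=\exp(\psi(x_\beta(z))e_\beta)\,z$ therefore has $\theta(\alpha)=\alpha$ for all $\alpha\in\tC_Z$.

Suppose now that (R1) holds and (R2) fails. Take $\beta,\gamma$ as in Lemma \ref{vertex}. We first show that $\Ad(\exp ce_\gamma)$ preserves $\tC_Z$ for all $c$. If $\gamma$ is long, then $e_\gamma$ is central in $\fn$ by Lemma \ref{vertex}(1). Otherwise $\gamma=\gamma_1$. The line $\CC e_\gamma\subset T_oX$ is then stable under $B\cap P_o$ and under the root subgroups of negative level. So the left invariant field $e_\gamma$ on $N$ is a $B$-eigenvector. For a boundary root $\beta'$, its restriction to $C_{\beta'}\cap Z^\circ$ is a nowhere vanishing section of a homogeneous line subbundle of $TX|_{C_{\beta'}}$ of degree $\langle\gamma,\beta'^\vee\rangle\ge0$. Hence the field has no poles and extends to $Z$. Its flow, which is right translation by $\exp ce_\gamma$, therefore preserves lines.

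Finally put $f(z)=z\exp(\psi(x_\beta(z))e_\gamma)$. For $\alpha\in\tC_Z$, Lemma \ref{vertex}(2) gives
\[
\theta(\alpha)=\Ad(\exp(-\psi e_\gamma))\bigl(\alpha+\psi'x_\beta(\alpha)e_\gamma\bigr)\in\tC_Z.\qedhere
\]
\end{proof}

\section{Smooth Schubert varieties and Grassmannians}

We use the classification of smooth Schubert varieties (Proposition 3.7 of Hong-Mok \cite{HoM2}; Theorem 1.3 and Section 3 of Hong-Kwon \cite{HK}). It shows that the VMRT of a nonlinear one is smooth, irreducible and nonlinear. In $(F_4,\alpha_4)$ the only nonlinear one is $X$. In $(F_4,\alpha_3)$ they are $X$, $\mathbb Q^6$, and three varieties with $\fn_1=F\otimes Q$ for a subspace $F\subset E^*$. For these three the VMRT is a scroll $\PP(\cO(-1)^a\oplus\cO(-2)^b)$ over $\PP(Q)$ with $a,b\ge1$, which meets $\PP(\fn_1)$ in $\PP(\cO(-1)^a)$.

\begin{proof}[Proof of Theorem \ref{cone}]
The Schubert divisors freely generate the class group of $Z$. If $Z$ is smooth, this group is generated by $\cO(1)$, which gives (R1). If (R2) failed, the VMRT would be a cone by Lemma \ref{vertex}. This is impossible for a smooth nonlinear variety.

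For the extension statement we may assume that $z=o$ and $g=1$. Then $A=df_o|_\fd$ is an automorphism of $\fd$ preserving $\tC_Z$. If $Z=X$, then $f$ is a local biholomorphism at $o$, because $\fd$ generates $\fn$, and it extends by the Cartan-Fubini theorem \cite{HwM}. If $Z$ is a smooth quadric, then $A$ is induced by an automorphism of $Z$ fixing $o$, and Theorem \ref{main} applies. In the remaining cases we check three facts.
\begin{enumerate}
\item[(a)] $A(\fn_1)=\fn_1$.
\item[(b)] A linear map $\chi\colon\fn_1\to\fg_2$ with $\alpha+\chi(\alpha)\in\tC$ for all $\alpha\in\tC_Z\cap\fn_1$ is zero.
\item[(c)] For $0\neq\alpha\in\tC$, the map $t\mapsto\exp(t\alpha)o$ is an affine parametrization of a line.
\end{enumerate}
All three are clear in the long case.

For $(C_\ell,\alpha_k)$, by \eqref{vC} and Lemma \ref{symp}, $\tC_Z$ is a finite union of cones of the form $\{u\otimes q\}$ or $\{u\otimes q+cu^2\}$. In each, $u$ ranges over a subspace of dimension $\ge2$ and $q$ over a nonzero subspace. After projectivization, a cone of the first kind is a Segre variety. One of the second kind is the blow-up of a projective space along a linear subspace, and meets $\PP(\fn_1)$ in the exceptional divisor. So $A$ preserves $\tC_Z\cap\fn_1$, which spans $\fn_1$. This gives (a). In $(F_4,\alpha_3)$, (a) holds because automorphisms of the scroll preserve $\PP(\cO(-1)^a)$.

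In both cases (b) follows from the linearity of $\chi$, since $\chi(u\otimes q)\in\CC u^2$ and $\chi(u^*\otimes q)\in E\otimes q^2$, respectively. For (c), by \eqref{vC} and \eqref{vF}, $\alpha$ is $L$-conjugate to an element of $\CC e_{\gamma_1}+\CC e_{\gamma_2}$. Let $v$ be the vector of weight $-\varpi$ representing $o$ in the minimal embedding. Since $-\varpi+\gamma_i+\gamma_j$ is longer than $\varpi$, we have $e_{\gamma_i}e_{\gamma_j}v=0$. Thus $\alpha^2v=0$.

By (a), the limit $f_0$ of Lemma \ref{limit} exists. By homogeneity, its form $f_0^{-1}df_0$ is given on $\fd$ by $\alpha\mapsto A_0\alpha+b(z_1,\alpha_1)$. Here $b\colon\fn_1\times\fn_1\to\fg_2$ is bilinear, $\alpha_1$ is the component of $\alpha$ in $\fn_1$, and $A_0=\lim\rho_t^{-1}A\rho_t$ is an automorphism of $\tC_Z$. By (b), $b=0$. Hence
$$f_0(z\exp t\alpha)=f_0(z)\exp(tA_0\alpha)\qquad(\alpha\in\tC_Z).$$
These one-parameter groups generate $N$, so $f_0$ is an automorphism of $N$. By (c) it maps lines affinely onto lines. By Lemma \ref{poly} it preserves $p^{-1}H^0(Z,\cO(1))$, and so it extends to an automorphism of $Z$. Proposition \ref{higher} now applies to $f\circ f_0^{-1}$.

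A biholomorphism as in the last assertion satisfies the hypothesis with $g\in B$. The image of its extension shares an open set with $Z$, and so equals $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
The roots in $\Phi_Z$ are the boxes of $\Lambda$. The boundary roots are the removable corners, and $\gamma_1$ is the box $(1,1)$. A box has positive product with $\gamma_1$ if it lies in the first row or column, and is orthogonal to $\gamma_1$ otherwise. So (R1) always holds, and (R2) is condition (2). By Theorem \ref{main}(2), (1) implies (2).

Assume (2). After translating a general point and its image to $o$, the differential $A=df_o$ is injective, and $A\alpha$ has rank one exactly when $\alpha$ has. We use the following classical fact (cf.\ Lemma 2 of Mok \cite{Mk}). An injective linear map between spaces of matrices that preserves rank one, and whose image contains a matrix of higher rank, has the form $u\otimes q\mapsto g(u)\otimes h(q)$, possibly after a transposition.

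Apply this to each maximal rectangle of $\Lambda$. All these rectangles contain the initial $2\times2$ square, so the transposition occurs for all or for none. If it occurs for none, normalize the maps $g$ to agree on the first basis vector. The first row then shows that the maps $h$ are restrictions of one injective map, and the first column shows the same for the maps $g$. So $A$ is induced by $L$, and Theorem \ref{main}(1) applies.

If it occurs for all, the same argument shows that the transpose of $\Lambda$ defines a Schubert variety $Z'\subset X$. Transposition extends to an isomorphism $Z'\to Z$, by the duality between the smallest sub-Grassmannians containing them. Composing $f$ with it reduces us to the previous case.
\end{proof}

The following examples show that the hypothesis at one point cannot be dropped in general, even for smooth $Z$.

\begin{example}\label{ex1}
The manifold $X=(D_5,\alpha_2)$ contains the Schubert varieties $Z=\Gr(2,4)\cong\mathbb Q^4$ and $\mathbb Q^6$. Choose standard affine charts in which their VMRTs are given by quadratic forms $q(x)$ on $\CC^4$ and $q(x)+x_5x_6$ on $\CC^6$. For any holomorphic function $\psi$, the embedding $x\mapsto(x,\psi(x),0)$ respects VMRTs. For transcendental $\psi$ it does not extend to $Z$.
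\end{example}

\begin{example}\label{ex2}
Let $X=(C_7,\alpha_5)$, and let $F_\bullet$ be the flag fixed by $B$. The odd symplectic Grassmannian $Z=\{E\in X:F_3\subset E\subset F_{10}\}$ is a smooth hyperplane section of $\Gr(2,7)$. The composite
$$Z\subset\Gr(2,7)\cong\Gr(5,F_7)\subset X$$
respects VMRTs, since both inclusions are linear sections. It is not standard, because the $5$-planes in its image span $F_7$, while those in $Z$ span $F_{10}$. In particular, Proposition 3.6 of \cite{KP} does not hold for this pair.
\end{example}

\end{document}
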